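\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Paving Kac--Moody Hessenberg varieties by affines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
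Regular nilpotent Hessenberg varieties of reductive groups meet Schubert cells in affine spaces. We prove that the same is true for every Kac--Moody group, symmetrizable or not, extending theorems of Tymoczko, Precup, and Goresky--Kottwitz--MacPherson. Conditions on real roots give the nonempty cells and their dimensions. The result holds for a larger class of regular elements, and we show that this class is optimal when all rank two subdiagrams have finite type. In infinite type it also holds for the opposite regular nilpotents. As applications we express the Betti numbers by regions of a hyperplane arrangement and compute the integral cohomology rings.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Hessenberg varieties in the flag variety of a Kac--Moody group. For reductive groups these varieties were defined in \cite{dMPS}. Tymoczko showed that in classical types the Schubert cells cut each regular nilpotent Hessenberg variety into affine spaces \cite{T1}, and Precup extended this to all finite types \cite{P1}. We prove that the statement holds, with the same formulas, for every generalized Cartan matrix. The resulting varieties have no odd-dimensional cohomology, and we determine their integral cohomology rings.

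Let $A=(a_{ij})$ be an $n\times n$ generalized Cartan matrix. Let $\g$ be its complex Kac--Moody algebra, completed in the positive direction, with Chevalley generators $E_i,F_i$ and Borel subalgebra $\bb=\h\oplus\n$. Let $G/B$ be the flag variety and $W$ the Weyl group. A \emph{Hessenberg space} is a subspace $H$ with $\bb\subseteq H\subseteq\g$ and $[\bb,H]\subseteq H$. For $X$ in $\g$ the \emph{Hessenberg variety} is the closed ind-subvariety
\[\Hs(X,H)=\{gB\in G/B:\Ad g^{-1}(X)\in H\}.\]
An element $N$ of $\n$ is \emph{regular nilpotent} if each $E_i$ occurs in it with nonzero coefficient. Write $\Phi_H$ for the set of real roots whose root spaces lie in $H$, and $\Phi_w$ for the set of positive roots made negative by $w^{-1}$.

For example, suppose that $A$ is of untwisted affine type, with loop parameter $t$ and Coxeter number $h$, and that $H=\bb+t^{-k}\bb$. Then $\Hs(\sum E_i,H)$ and $\Hs(\sum F_i,H)$ are the homogeneous affine Springer fibers of slopes $k+1/h$ and $k-1/h$. In particular $\sum E_i$ and $\sum F_i$, which are conjugate in finite type, now give different varieties. We treat both.

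\begin{theorem*}
Let $A$ be any generalized Cartan matrix and $H$ any Hessenberg space. Suppose that either
\begin{enumerate}
\item $X$ is a regular nilpotent element of $\n$, or
\item $A$ has no component of finite type and $X\in\sum c_iF_i+\bb$ with every $c_i\neq0$.
\end{enumerate}
Then the intersections $P_w=\Hs(X,H)\cap BwB/B$ pave $\Hs(X,H)$ by affines. The cell $P_w$ is nonempty exactly when $\Phi_H$ contains every $w^{-1}\alpha_i$ in the first case, and every $-w^{-1}\alpha_i$ in the second. Each nonempty $P_w$ is isomorphic as a variety to the affine space of dimension $|\Phi_w\cap w\Phi_H|$.
\end{theorem*}

Theorem \ref{main} proves the first case for a class of elements of $\bb$ that we call \emph{standard}, which interpolates between regular nilpotent and regular semisimple elements. Theorem \ref{converse} shows that the conclusion holds for no other element of $\bb$, provided that $a_{ij}a_{ji}\le3$ for all $i\ne j$. Theorem \ref{elliptic} contains the second case, and also covers elements whose leading term has height greater than one. Corollary \ref{betti} indexes the cells for the two cases by the regions, and by the finite regions, of a hyperplane arrangement. It follows that the varieties in the Theorem are projective whenever $\dim H/\bb$ is finite. Theorem \ref{ring} gives the integral cohomology ring for every standard element.

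In finite type, pavings are known for many non-regular elements as well \cite{dCLP,P1,Fr,X,dCM}. In infinite type some restriction on $X$ is necessary, because of the elliptic curve in the example of Bernstein and Kazhdan \cite[Appendix]{KL}. The closest earlier results are for loop groups. Lusztig--Smelt, Fan, and Sommers paved homogeneous affine Springer fibers of Coxeter type \cite{LS,Fa,So}. Goresky, Kottwitz, and MacPherson allowed higher order terms and took $H$ to be a Moy--Prasad lattice \cite{GKM}. The untwisted affine case of the Theorem is essentially theirs, and we follow them in solving the equations one height at a time and in testing surjectivity with linear functionals. We know of no earlier result in indefinite type.

The difficulty is to show that the linear parts of the equations have full rank. In finite type this holds because $\ad N$ maps $\n$ onto $[\n,\n]$, which is already false for affine $\mathfrak{sl}_2$. The argument of \cite{GKM} passes to a semisimple element of a finite-dimensional Lie algebra, and so depends on the loop realization. Our replacement is Lemma \ref{transport}. It attaches to a linear relation among the equations a closed subset of a Schubert variety, and applies Borel's fixed point theorem to that subset. No invariant form is needed.

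Section 2 fixes notation. Section 3 proves the rank statements, and Section 4 deduces the pavings and the converse. Section 5 counts cells and Section 6 computes cohomology rings.

\section{Background and definitions}

Here we collect the facts we use about Kac--Moody groups, pavings, and Schubert cells. Our reference for Kac--Moody groups and their flag varieties is \cite[Chapters 1, 6, 7]{Ku}.

\subsection{Kac--Moody groups}

Let $Q=\bigoplus\Z\alpha_i$ be the root lattice, with $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$. The height of roots gives a grading by finite-dimensional spaces
\[\g=\bigoplus_{k<0}\g_k\oplus\prod_{k\ge0}\g_k,\qquad \h=\g_0,\quad \bb=\g_{\ge0},\quad \n=\g_{\ge1}.\]
The Kac--Moody group $G$ acts on $\g$, and $B=TU$ with $U=\exp\n$. After dividing by a central subgroup we assume that $T$ has character lattice $Q$. Write $\rho^\vee$ for the cocharacter of $T$ on which every $\alpha_i$ equals $1$, and also for an element of $\h$ with this property. If $V\subseteq\g$ is $T$-stable and $\dot w$ represents $w\in W$, we abbreviate $\Ad\dot w(V)$ to $wV$.

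Each real root space is spanned by one vector $E_\alpha$. For $J\subseteq\{1,\ldots,n\}$ let $W_J$ be the standard parabolic subgroup, and let $\Phi_J$ be the set of real roots in the span of the $\alpha_j$ with $j\in J$. Let $\n^J$ be the product of the positive root spaces, real or imaginary, whose roots lie in this span. Put $\n^J_k=\n^J\cap\g_k$.

A \emph{homogeneous functional} is a linear functional on $\g$ that factors through the projection to one $\g_m$.

\subsection{Pavings}

A \emph{paving by affines} of an ind-variety $Y$ is an exhaustion $\emptyset=Y_0\subseteq Y_1\subseteq\cdots$ by closed projective subvarieties such that each $Y_r\setminus Y_{r-1}$ is empty or isomorphic to an affine space. We use the direct limit of the classical topologies and integer coefficients. The long exact sequences of the pairs $(Y_r,Y_{r-1})$ give the following.

\begin{lemma}\label{homology}
If $Y$ is paved by affines, its homology and cohomology vanish in odd degrees, and $H_{2k}(Y)$ is free on the cells of dimension $k$. Moreover $H^{2k}(Y)=\varprojlim H^{2k}(Y_r)$, with surjective transition maps.
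\end{lemma}

\subsection{Bruhat decompositions}

The set $\Phi_w$ consists of $\ell(w)$ real roots. Their root spaces span a nilpotent Lie algebra $\n_w$, and $x\mapsto\exp(x)wB$ is an isomorphism from $\n_w$ to $BwB/B$.

A \emph{lower set} is a finite subset $\Omega\subseteq W$ that is closed downward in the Bruhat order. The union $Z_\Omega$ of the corresponding Schubert cells is a projective variety, on which $B$ acts through a finite-dimensional quotient. The fixed points of $\rho^\vee$ in it are the points $wB$. We enumerate $W$ as $w_1,w_2,\ldots$ with weakly increasing lengths, so each $\Omega_r=\{w_1,\ldots,w_r\}$ is a lower set.

Let $y$ be a homogeneous functional and $z\in\g$. By integrability of the adjoint representation, $y(\Ad g^{\pm1}(z))$ is a regular function of $p_1,\ldots,p_\ell$ when $g=p_1\cdots p_\ell$ and the $p_i$ range over fixed minimal parabolic subgroups. Bott--Samelson varieties map properly onto Schubert varieties. Hence each of the conditions
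\[\Ad g^{-1}(X)\in H,\qquad y(\Ad g(\g_{\ge M}))=0\]
defines a closed subset of $Z_\Omega$. We write $\Hs_\Omega(X)=\Hs(X,H)\cap Z_\Omega$, with $H$ understood.

Divide $\Phi_w$ into
\[D_w=\Phi_w\cap w\Phi_H\quad\text{and}\quad\Psi_w=\Phi_w\setminus D_w,\]
and put $d_w=|D_w|$. Since $\bb=\n_w\oplus(\bb\cap w\bb)$, an element of $\bb$ lies in $wH$ if and only if its coefficient of $E_\alpha$ is zero for each $\alpha\in\Psi_w$. We identify $P_w=P_w(X,H)$ with
\begin{equation}\label{cell}
\{x\in\n_w:\exp(-\ad x)X=X+[X,x]+\tfrac12[[X,x],x]+\cdots\in wH\}.
\end{equation}

\section{Adjoint actions on inversion sets}

For a homogeneous element $Y$ of height $d$, the map $\ad Y:\g_{m-d}\to\g_m$ may have a large cokernel. In this section we show for suitable $Y$ that it becomes surjective after projecting to any $\n_w$. Everything rests on the following lemma.

\begin{lemma}\label{transport}
Let $Y\in\g_d$ with $d\ge1$, and let $y$ be a homogeneous functional with $y([Y,\g])=0$. Suppose that $y(v\g_{\ge M})=0$ for some $v\in W$ and $M\in\Z$. Then there is $v'\le v$ such that $Y\in v'\bb$ and $y(v'\g_{\ge M})=0$.
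\end{lemma}

\begin{proof}
The set
\[Z=\{gB\in\overline{BvB/B}:y(\Ad g(\g_{\ge M}))=0\}\]
is projective and contains $vB$. The group $\exp(\C Y)$ fixes $y$ and $\rho^\vee(\C^*)$ rescales it. So the connected solvable group $\rho^\vee(\C^*)\ltimes\exp(\C Y)$ acts on $Z$, and it has a fixed point by Borel's theorem. Being fixed by $\rho^\vee$, this point is $v'B$ for some $v'\le v$. Since $\exp(\C Y)$ fixes it, $\ad Y$ preserves $v'\bb$. Hence $dY=[\rho^\vee,Y]$ lies in $v'\bb$.
\end{proof}

\begin{proposition}\label{rank}
Let $Y=\sum_{j\in J}c_jE_j$ with every $c_j\ne0$. For all $w\in W$ and $m\ge2$,
\[\n^J_m=[Y,\n^J_{m-1}]+(\n^J_m\cap w\bb).\]
\end{proposition}

\begin{proof}
Write $w=vz$, where $v\in W_J$ and $z$ is shortest in $W_Jz$. Then $z^{-1}$ preserves the sign of each root in the span of the $\alpha_j$ with $j\in J$, so $\n^J\cap w\bb=\n^J\cap v\bb$.

Let $y$ be a functional on $\n^J_m$ that vanishes on the right side. Extend it by zero on $\h$ and on all other root spaces. Then $y(v\bb)=0$. Also $y([Y,\g])=0$, because only $\n^J_{m-1}$ contributes to the $\n^J_m$-component of $[Y,\g]$. Lemma \ref{transport} with $M=0$ gives $v'\le v$ with $Y\in v'\bb$ and $y(v'\bb)=0$. Now $v'$ lies in $W_J$ and $v'^{-1}\alpha_j>0$ for all $j\in J$, so $v'=1$. Thus $y(\bb)=0$ and $y=0$.
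\end{proof}

In infinite type Lemma \ref{transport} gives more, because an inversion set can be moved to arbitrarily large heights. Call a set $\Gamma$ of real roots \emph{closed} if $s_\gamma\gamma'\in\Gamma$ whenever $\gamma,\gamma'\in\Gamma$ and $\langle\gamma',\gamma^\vee\rangle<0$. In that situation $s_\gamma\gamma'$ is a positive combination of $\gamma$ and $\gamma'$, so each $\Phi_w$ is closed.

\begin{lemma}\label{heights}
Assume that $A$ has no component of finite type. Let $\Gamma$ be a finite closed set of positive real roots and let $M\geq0$. There is $v\in W$ with $\hgt(v\gamma)>M$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma|$, the empty set being trivial. Let $\xi$ be the sum of the roots in $\Gamma$ and fix $\gamma\in\Gamma$. The reflection $s_\gamma$ maps the roots of $\Gamma$ that pair negatively with $\gamma^\vee$ injectively into $\Gamma\setminus\{\gamma\}$, and it reverses the sign of the pairing. Therefore
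\begin{equation}\label{positive}
\langle\xi,\gamma^\vee\rangle\ge2\quad\text{for all }\gamma\in\Gamma.
\end{equation}

For a matrix of affine or indefinite type, $u\ge0$ and $Au\ge0$ imply $Au=0$ \cite[Theorem 4.3]{Ka}. Apply this to each component of $A$, with $u$ the coordinate vector of $\xi$. Since \eqref{positive} excludes $Au=0$, there is $i$ with $\langle\xi,\alpha_i^\vee\rangle<0$. By \eqref{positive} again $\alpha_i\notin\Gamma$. Thus $s_i\Gamma$ is a closed set of positive roots with larger total height.

Repeating this step gives a sequence $v_k$ such that each $v_k\Gamma$ is positive and $\hgt(v_k\xi)\to\infty$. There are finitely many roots of each height. After passing to a subsequence, each sequence $v_k\gamma$ is therefore constant or has height tending to infinity. The constant values form a closed set $\Gamma_0$ that is smaller than $\Gamma$. By induction some $v$ moves all of $\Gamma_0$ above height $M$. Only finitely many positive roots $\beta$ have $\hgt(v\beta)\le M$, so $vv_k$ has the required property for large $k$.
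\end{proof}

\begin{definition}
For $d\ge1$, an element $Y\in\g_d$ is \emph{elliptic} if $Y\in v\bb$ for only finitely many $v\in W$. An element of $\g_{-d}$ is elliptic if its image under the Chevalley involution $\omega$ is elliptic.
\end{definition}

If all $c_i$ are nonzero, then $\sum c_iE_i$ and $\sum c_iF_i$ are elliptic. In affine type, $Y\in\g_d$ with $d\geq1$ is elliptic when the half-spaces of the real roots occurring in $Y$ have bounded intersection.

\begin{proposition}\label{rank2}
Assume that $A$ has no component of finite type and that $Y\in\g_d$ is elliptic, where $d\ne0$. For all $w\in W$ and $m\ge1$,
\[\g_m=[Y,\g_{m-d}]+(\g_m\cap w\bb).\]
\end{proposition}

\begin{proof}
Let $y$ be a functional on $\g_m$ that vanishes on the right side, viewed as a homogeneous functional. It kills $[Y,\g]$ and is supported on the root spaces of $\Phi_w=-w\Phi_{w^{-1}}$. If $d<0$, replace $Y$ and $y$ by $\omega Y$ and $y\circ\omega$, so that the support lies in $-\Phi_w$. In either case $Y$ now has positive height, and $y$ is supported on $-z\Gamma$ for some $z\in W$ and some inversion set $\Gamma$.

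Only finitely many $v'$ satisfy $Y\in v'\bb$. Choose $M\geq0$ so that, for each of them, $v'\g_{\ge-M}$ contains all root spaces of $-z\Gamma$. Choose $v$ for $\Gamma$ and $M$ as in Lemma \ref{heights}. Then $zv^{-1}\g_{\ge-M}$ contains none of these root spaces, so $y$ vanishes on it. By Lemma \ref{transport}, $y$ vanishes on $v'\g_{\ge-M}$ for one of the elements $v'$ above. Hence $y=0$.
\end{proof}

\section{Triangular systems and affine cells}

We now solve the equations \eqref{cell}. Call a polynomial system \emph{triangular} if its variables and equations are divided into ordered blocks, with the $k^{th}$ block of equations of the form
\[L_k(x_k)+p_k(x_1,\ldots,x_{k-1})=0.\]
Here $x_k$ is the $k^{th}$ block of variables, $L_k$ is a surjective linear map, and $p_k$ is polynomial. Completing each $L_k$ to an invertible linear map shows that the equations are part of a polynomial coordinate system. So their differentials are everywhere independent, and their zero scheme is an affine space whose codimension is the number of equations.

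\begin{definition}
Let $X\in\bb$ have component $S$ in $\h$. We say that $X$ is \emph{standard of type $J$ at $w$} if
\begin{enumerate}
\item for each $j\in J$, we have $\alpha_j(S)=0$ and the coefficient $c_j$ of $E_j$ in $X$ is nonzero;
\item $\alpha(S)\ne0$ for each $\alpha\in\Phi_w\setminus\Phi_J$.
\end{enumerate}
It is \emph{standard of type $J$} if this holds at every $w$. In that case the real roots vanishing on $S$ are exactly those of $\Phi_J$. We call $w$ \emph{$J$-admissible} if $w^{-1}\alpha_j\in\Phi_H$ for all $j\in J$.
\end{definition}

Regular nilpotent elements are standard of type $\{1,\ldots,n\}$. In finite type every regular element is conjugate to a standard one, and the formulas below are those of \cite{P1,P2}.

\begin{lemma}\label{local}
Let $X$ be standard of type $J$ at $w$. If $w$ is not $J$-admissible, then $P_w$ is empty. Otherwise the $|\Psi_w|$ equations of $P_w$ form a triangular system, and $P_w\cong\C^{d_w}$.
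\end{lemma}

\begin{proof}
Write $x=\sum x_\alpha E_\alpha$, and let $f_\alpha(x)$ be the coefficient of $E_\alpha$ in $\exp(-\ad x)X$. The equations are $f_\alpha=0$ for $\alpha\in\Psi_w$.

The projection $\bb\to\h\oplus\n^J$ is a Lie algebra homomorphism and $S$ commutes with $\n^J$. So for $\alpha\in\Phi_J$, the polynomial $f_\alpha$ depends only on the $\n^J$-components of $x$ and $X$. In particular $f_{\alpha_j}=c_j\neq0$ for $j\in J$. If $w$ is not $J$-admissible then some such $\alpha_j$ lies in $\Psi_w$, and $P_w$ is empty.

Suppose that $w$ is $J$-admissible, so $Y=\sum_{j\in J}c_jE_j$ lies in $wH$. Let $x_k$ be the component of $x$ in $\n^J_k$. The component of $\exp(-\ad x)X$ in $\n^J_{k+1}$ is $[Y,x_k]$ plus a polynomial in $x_1,\ldots,x_{k-1}$. We pair $x_k$ with the equations for the roots of height $k+1$ in $\Psi_w\cap\Phi_J$. The corresponding linear map is
\[\ad Y:\n^J_k\cap\n_w\longrightarrow\n^J_{k+1}/(\n^J_{k+1}\cap wH).\]
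By Proposition \ref{rank}, $\ad Y$ maps all of $\n^J_k$ onto this target. It sends the complement $\n^J_k\cap w\bb$ to zero, since $[wH,w\bb]\subseteq wH$. So the displayed map is surjective.

After these blocks list the variables $x_\alpha$ with $\alpha\in\Phi_w\setminus\Phi_J$, one at a time and by increasing height. For such a root, $f_\alpha$ is $\alpha(S)x_\alpha$ plus a polynomial in variables of smaller height. Pair $x_\alpha$ with $f_\alpha$ if $\alpha\in\Psi_w$, and with no equation otherwise. Since $\alpha(S)\ne0$, the system is triangular.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be any generalized Cartan matrix, $H$ a Hessenberg space, and $X$ a standard element of type $J$. The $P_w$, ordered by length, pave $\Hs(X,H)$ by affines. The cell $P_w$ is nonempty if and only if $w^{-1}\alpha_j\in\Phi_H$ for all $j\in J$, and then $P_w\cong\C^{d_w}$ with $d_w=|\Phi_w\cap w\Phi_H|$.
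\end{theorem}

\begin{proof}
The projective varieties $\Hs_{\Omega_r}(X)$ exhaust $\Hs(X,H)$, and their successive differences are the $P_w$. Apply Lemma \ref{local}.
\end{proof}

\begin{theorem}\label{elliptic}
Assume that $A$ has no component of finite type. Let $Y\in\g_d$ be elliptic, with $d\ge1$ or $d=-1$, and let $X\in Y+\g_{\ge d+1}$. For every Hessenberg space $H$, the $P_w$ pave $\Hs(X,H)$ by affines. The cell $P_w$ is nonempty if and only if $Y\in wH$, and then its dimension is
\[\ell(w)-|\{\alpha\in\Psi_w:\hgt\alpha>d\}|.\]
For $d=-1$ this number is $d_w$.
\end{theorem}

\begin{proof}
The element $\exp(-\ad x)X$ lies in $Y+\g_{\ge d+1}$ and $wH$ is graded. So $P_w$ is empty unless $Y\in wH$. Suppose that $Y\in wH$. Since $\g_{\ge d+1}\subseteq\bb$, the equations of $P_w$ are indexed by the roots in $\Psi_w$ of height greater than $d$.

Let $x_k$ be the component of $x$ in $\g_k$, and pair it with the equations of height $k+d$. There are none unless $k+d\ge1$. The component of $\exp(-\ad x)X$ in this height is $[Y,x_k]$ plus a polynomial in $x_1,\ldots,x_{k-1}$. The map
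\[\ad Y:\g_k\cap\n_w\longrightarrow\g_{k+d}/(\g_{k+d}\cap wH)\]
is surjective by Proposition \ref{rank2} and the inclusion $[Y,w\bb]\subseteq wH$. So the system is triangular.
\end{proof}

These two theorems contain the Theorem of the introduction. For $X=\sum F_i$ in finite type, the $P_w$ give the decomposition that Kostant used for the Peterson variety \cite{Ko2}, whose pieces are affine varieties but in general not affine spaces. The hypothesis on $A$ in Theorem \ref{elliptic} is already needed for $\mathfrak{sl}_2$: if $X=F_1+\alpha_1^\vee$ and $H=\bb$, then $P_{s_1}$ consists of two points.

\begin{corollary}
The varieties in Theorems \ref{main} and \ref{elliptic} have free integral homology, concentrated in even degrees.
\end{corollary}

\begin{proof}
This follows from Lemma \ref{homology}.
\end{proof}

The next result is a converse to Theorem \ref{main}. It applies to all finite types, all affine types with $n\ge3$, and all simply laced types.

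\begin{theorem}\label{converse}
Assume that $a_{ij}a_{ji}\le3$ for all $i\ne j$, and let $X\in\bb$. Then $X$ is standard if and only if, for all $H$ and $w$, the variety $P_w(X,H)$ is empty or isomorphic to $\C^{d_w}$.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{main}. For the other, let $S$ be the $\h$-component of $X$ and put $J=\{j:\alpha_j(S)=0\}$. If $E_j$ has coefficient zero in $X$ for some $j\in J$, then $P_{s_j}(X,\bb)$ is a line although $d_{s_j}=0$. So these coefficients are nonzero. Suppose that some positive real root outside $\Phi_J$ vanishes on $S$. We will find a nonempty intersection that is not an affine space.

We first reduce to rank two. Choose $w$ of minimal length such that $\Phi_w$ contains a root $\beta\notin\Phi_J$ with $\beta(S)=0$. If $s_jw<w$ for some $j\in J$, then $s_j\beta\in\Phi_{s_jw}$ contradicts minimality. Hence $\Phi_w\cap\Phi_J$ is empty. If $ws_i<w$, then $\Phi_w=\Phi_{ws_i}\cup\{-w\alpha_i\}$, and minimality forces $\beta=-w\alpha_i$. It follows that $i$ is unique and that $\beta$ is the only root of $\Phi_w$ vanishing on $S$. Also $\ell(w)\ge2$, since $\beta$ is not simple.

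Take a reduced word for $w$ ending in $s_ks_i$ and put $K=\{i,k\}$. By hypothesis $W_K$ is finite. Let $z_0$ be its longest element, and write $w=vz$ with $z\in W_K$ and $v$ shortest in $wW_K$. Then $\ell(z)\ge2$, and $z\ne z_0$ by the uniqueness of $i$. So $\gamma=v^{-1}\beta=-z\alpha_i$ is a non-simple positive root of $\Phi_K$. It vanishes on $S'=v^{-1}S$, while the other roots of $\Phi_z$ do not. As $\Phi_K$ has rank two, $\gamma$ is its only positive root vanishing on $S'$.

Let $H=\bb+\C F_i+\C F_k$ and $U_K=\exp\n^K$. Each point of the Schubert cell of $vz_0$ is uniquely $u\dot vu'z_0B$ with $u\in\exp\n_v$ and $u'\in U_K$. If it lies in $\Hs(X,H)$, then $\Ad u^{-1}(X)$ lies in $\bb\cap v\mathfrak p_K=\bb\cap v\bb$, where $\mathfrak p_K$ is the standard parabolic subalgebra. Since $X$ is standard of type $\emptyset$ at $v$, Lemma \ref{local} for the Hessenberg space $\bb$ shows that exactly one $u$ has this property. For this $u$, let $X'\in S'+\n^K$ be the projection of $\Ad(u\dot v)^{-1}(X)\in\bb$ to $\h\oplus\n^K$. Then
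\[P_{vz_0}(X,H)\cong P=\{u'\in U_K:\Ad u'^{-1}(X')=S'+aE_i+bE_k\text{ for some }a,b\}.\]
We regard $a$ and $b$ as regular functions on $P$.

Eliminating root vectors in order of height shows that each element of $S'+\n^K$ is $U_K$-conjugate to some $S'+cE_\gamma$. It is semisimple exactly when $c=0$. If $ab=0$, then $S'+aE_i+bE_k$ is conjugate to $S'$. If $ab\ne0$, it is regular in the reductive Levi subalgebra of type $K$ by \cite[Lemma 10]{Ko1}. Since $S'$ is not regular, $c\ne0$ in that case.

If $X'$ is semisimple, then $(a,b)$ therefore maps $P$ onto the curve $ab=0$, so $P$ is reducible. Otherwise $X'$ is conjugate to $S'+cE_\gamma$ with $c\ne0$, and $a$ vanishes nowhere on $P$. Let $S'+E_i+E_k$ be $U_K$-conjugate to $S'+\kappa E_\gamma$. Conjugating by $T$ shows that the image of $P$ contains $(\alpha_i(t),\alpha_k(t))$ for every $t\in T$ with $\gamma(t)=c/\kappa$. So $P$ is nonempty and $a$ is a nonconstant unit on it. In neither case is $P$ an affine space.
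\end{proof}

We have not determined the exact class of elements when some $a_{ij}a_{ji}$ exceeds $3$. Theorem \ref{converse} also leaves open whether other regular elements admit pavings that do not come from Schubert cells.

\section{Cells and regions}

In this section we restate the nonemptiness conditions in terms of a hyperplane arrangement. Let
\[I=\{\beta>0\text{ real}:-\beta\in\Phi_H\}.\]
A \emph{region} is a class of elements $v\in W$ with the same set $\Phi_v\cap I$, and its \emph{distance} is $|\Phi_v\cap I|$. Equivalently, it is the set of chambers in one of the pieces into which the walls of $I$ cut the Tits cone.

Label the edge $\{v,vs_i\}$ of the Cayley graph by the positive root $\pm v\alpha_i$. Call the edge a \emph{step} if its label is not in $I$. A step from $v$ is upward or downward according to the change in length. The first assertion below is due to Sommers and Tymoczko in finite type \cite{ST}; see \cite{DFHM} for the analogous statement about Shi arrangements of Coxeter groups. Our proof uses Eriksson's polygon argument \cite{E}.

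\begin{lemma}\label{regions}
Each region has exactly one element with no downward step. A region has an element with no upward step if and only if it is finite, and this element is then unique.
\end{lemma}

\begin{proof}
Suppose that the edges from $v$ to $vs_i$ and to $vs_j$ are distinct steps in the same direction. We show that every edge of the coset $vW_{\{i,j\}}$ is a step. Let $v_0$ be the shortest element of the coset. Since $v$ is its shortest or longest element, the two given labels are $v_0\alpha_i$ and $v_0\alpha_j$. Every other label is $v_0\beta$ for a positive root $\beta\in\Phi_{\{i,j\}}$. Suppose $v_0\beta\in I$, so $E_{-\beta}\in v_0^{-1}H$. This space is stable under $\ad E_i$ and $\ad E_j$. If $\beta$ is not simple, choose $k\in\{i,j\}$ with $r=\langle\beta,\alpha_k^\vee\rangle>0$. Then $(\ad E_k)^rE_{-\beta}$ is a nonzero multiple of $E_{-s_k\beta}$. By descent on height, $v_0\alpha_i$ or $v_0\alpha_j$ lies in $I$, a contradiction.

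Fix a direction and consider paths of steps in that direction. Call an element \emph{terminal} if no such step leaves it. We claim that if one path from $v$ ends at a terminal element $v^*$, then every path from $v$ extends to one ending at $v^*$. Use induction on $|\ell(v^*)-\ell(v)|$, the case $v=v^*$ being clear. Let the given path begin with $vs_i$, so the claim holds for $vs_i$. Let another path begin with $vs_j$, where $j\ne i$. All edges of $vW_{\{i,j\}}$ are steps and paths from $vs_i$ have bounded length, so this coset is finite. Its vertex opposite $v$ can be reached from both $vs_i$ and $vs_j$, and it has a path to $v^*$ by the claim for $vs_i$. So $vs_j$ has a path to $v^*$, and induction applies to $vs_j$. This proves the claim.

A shortest path from $v$ to $v'$ in the Cayley graph has its labels in the symmetric difference of $\Phi_v$ and $\Phi_{v'}$. Hence the regions are the connected components of the graph of steps. By the claim, each $v$ descends to a unique terminal element, and the two ends of a step descend to the same one. This proves the first assertion, and shows that the whole region is reached by upward paths from that element. The second assertion follows by applying the claim to these upward paths.
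\end{proof}

\begin{corollary}\label{betti}
Let $H$ be a Hessenberg space.
\begin{enumerate}
\item If $N$ is regular nilpotent, then $H_{2k}(\Hs(N,H))$ is free on the regions of distance $k$. The ind-variety $\Hs(N,H)$ is a projective variety if and only if $I$ is finite.
\item If $A$ has no component of finite type and $X\in\sum c_iF_i+\bb$ with all $c_i\ne0$, then $H_{2k}(\Hs(X,H))$ is free on the finite regions of distance $k$. If $I$ is finite, then $\Hs(X,H)$ is projective.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $v=w^{-1}$. Then $D_w=-w(\Phi_v\cap I)$, so $d_w$ is the distance of the region of $v$. All $v\alpha_i$ lie in $\Phi_H$ exactly when $v$ has no downward step. All $-v\alpha_i$ lie in $\Phi_H$ exactly when $v$ has no upward step. Now use Theorems \ref{main} and \ref{elliptic} and Lemma \ref{regions}. The finite sets $\Phi_v\cap I$ cover $I$, so there are finitely many regions if and only if $I$ is finite.
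\end{proof}

For $H=\bb+t^{-1}\bb$ in untwisted affine type, the walls of $I$ form the Shi arrangement. The two parts of the corollary then give the familiar counts $(h+1)^{n-1}$ and $(h-1)^{n-1}$ of its regions and bounded regions.

\section{Cohomology rings}

We finish by using the paving to compute the cohomology ring for a standard element. Let $R=\Z[\alpha_1,\ldots,\alpha_n]$, with homogeneous parts $R^k$. Define
\[\A^k=\{f:W\to R^k\mid f(w)-f(ws_\beta)\in(w\beta)R\text{ for all }w\in W,\ \beta\in I\}.\]
Put $\A=\bigoplus\A^k$ and $\Ab=\A/(\alpha_1,\ldots,\alpha_n)\A$. The group $W$ acts on both rings by Tymoczko's dot action $(v\cdot f)(w)=v(f(v^{-1}w))$ \cite{T2}. For a lower set $\Omega$, define $\A_\Omega$ and $\Ab_\Omega$ in the same way, using functions on $\Omega$ and pairs $w,ws_\beta$ in $\Omega$.

The first lemma is the usual localization argument; compare \cite{HHH}.

\begin{lemma}\label{gkm}
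Let $s\in\h$ satisfy $\alpha(s)\ne0$ for all $\alpha\in\bigcup_{w\in\Omega}\Phi_w$. Restriction to fixed points identifies $H_T^*(\Hs_\Omega(s))$ with $\A_\Omega$, and hence $H^*(\Hs_\Omega(s))$ with $\Ab_\Omega$.

There are elements $\sigma_w\in\A^{d_w}$, supported on $\{v:v\ge w\}$, with $\sigma_w(w)=\prod_{\alpha\in D_w}\alpha$. We have
\[\Ab^k=\varprojlim\Ab^k_\Omega=\prod_{d_w=k}\Z\sigma_w.\]
\end{lemma}

\begin{proof}
By the proof of Lemma \ref{local}, projection identifies $P_w(s,H)$ equivariantly with the $T$-module spanned by the $E_\alpha$ with $\alpha\in D_w$. So for each pair of lower sets, the relative equivariant cohomology is free over $R$ with one generator for each cell, and the long exact sequences break into short ones. Ordinary cohomology is obtained by reducing modulo the $\alpha_i$. The Thom class of $P_w$ extends to a class $\sigma_w$ that vanishes on the cells of all $v\not\ge w$. Its value at $w$ is $\prod_{\alpha\in D_w}\alpha$, up to a sign that we normalize. These classes are a basis, and they show that restriction to fixed points is injective.

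The pairs in the definition of $\A_\Omega$ are exactly the pairs $\{w,s_\alpha w\}$ with $w\in\Omega$ and $\alpha\in D_w$. For such a pair, the closure of $\exp(\C E_\alpha)wB/B$ is a $T$-stable curve of weight $\alpha$ in $\Hs_\Omega(s)$ joining the two fixed points. So the image of restriction lies in $\A_\Omega$.

Conversely, let $f\in\A_\Omega$ and let $w$ be the first element with $f(w)\ne0$. Each $\alpha\in D_w$ divides $f(w)$. Distinct positive real roots are primitive and non-proportional in $Q$, so they are non-associate primes of $R$. Thus $\sigma_w(w)$ divides $f(w)$. Subtracting a multiple of $\sigma_w$ and repeating shows that $f$ is in the image.

Finally take $s=\rho^\vee$ and extend each $\sigma_w$ successively over the $\Omega_r$. The same subtraction gives $\A^k=\prod_wR^{k-d_w}\sigma_w$, and the last assertion follows.
\end{proof}

The second lemma says that the cells vary well in families.

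\begin{lemma}\label{family}
Let $X_c\in\bb$ depend holomorphically on a point $c$ of a complex manifold $C$. Suppose that each $X_c$ is standard at every $w\in\Omega$, of a type that may depend on $c$. Let $\pi$ be the projection to $C$ of the family $\Hs_\Omega(X_c)$. Then $C_w=\{c:P_w(X_c,H)\ne\emptyset\}$ is open. The kernels of restriction to the lower sets $\Omega\cap\Omega_r$ filter $R^{2k}\pi_*\Z$, and the graded pieces are the constant sheaves $\Z$ on the sets $C_w$ with $d_w=k$, extended by zero.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, the equations of the family of cells in $C\times\n_w$ have independent differentials along $\n_w$ at every solution. Its projection $\pi_w$ is therefore a submersion onto the open set $C_w$, with fibers $\C^{d_w}$. So $R^i\pi_{w!}\Z$ vanishes for $i\ne2d_w$, and for $i=2d_w$ integration along the fibers identifies it with the stated sheaf. Since $\pi$ is proper, the lemma follows from the long exact sequences for direct images with proper support.
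\end{proof}

\begin{theorem}\label{ring}
Let $A$ be any generalized Cartan matrix and let $X$ be standard of type $J$. There is a ring isomorphism
\[H^*(\Hs(X,H);\Z)\cong\Ab^{\,W_J}\]
taking $H^{2k}$ to the part of degree $k$. In particular, for $N$ regular nilpotent,
\[H^*(\Hs(N,H);\Z)\cong H^*(\Hs(\rho^\vee,H);\Z)^W.\]
\end{theorem}

In finite type and with coefficients in a field of characteristic zero, results of this form are proved in \cite{AHHM,BrC,AHMMS,BaC}. The integral statement for Peterson varieties of type $A$ is in \cite{AZ}. For loop groups, \cite{BL} computes the dimension of the corresponding coinvariants when $H=\bb+t^{-k}\bb$.

\begin{proof}
Write $X=S+\sum_{j\in J}c_jE_j+X'$. Scaling $X'$ gives a family over $\C$ of standard elements of type $J$. By Lemma \ref{family} its cohomology rings form local systems, compatibly with $\Omega$. So we may take $X'=0$. After conjugating by $T$ we have $X=S+e$, where $e=\sum_{j\in J}E_j$.

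\emph{The specialization map.} Fix $\Omega$, and let $M$ bound the heights of the roots in $\bigcup_{w\in\Omega}\Phi_w$. Then $\g_{>M}\subseteq\Ad g(\bb)$ for all $gB\in Z_\Omega$, and $\exp\g_{>M}$ acts trivially on $Z_\Omega$. Let $\h^\circ\subseteq\h$ be the complement of the kernels of the positive roots, real or imaginary, of height at most $M$. For $s\in\h^\circ$, elimination by height gives a unique $u_s\in U/\exp\g_{>M}$ with $\Ad u_s(s)\equiv s+e$ modulo $\g_{>M}$. It depends regularly on $s$, and it maps $\Hs_\Omega(s)$ isomorphically to $\Hs_\Omega(s+e)$. Lemma \ref{gkm} now gives
\begin{equation}\label{ident}
H^*(\Hs_\Omega(s+e))\cong\Ab_\Omega\qquad(s\in\h^\circ).
\end{equation}
This identification is locally constant in $s$. Indeed, the proof of Lemma \ref{family} applies to finite-dimensional approximations of the Borel construction, so the groups $H_T^{2k}(\Hs_\Omega(s))$ form a local system. Restriction to fixed points identifies it with the constant system $\A^k_\Omega$, and it surjects onto ordinary cohomology.

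Let $\pi$ be the projection to $\h$ of the proper family $\Hs_\Omega(s+e)$. A class $\xi\in H^{2k}(\Hs_\Omega(S+e))$ extends to a section $\tilde\xi$ of $R^{2k}\pi_*\Z$ on a small ball about $S$. The ball meets $\h^\circ$ in a connected set, on which \eqref{ident} identifies $\tilde\xi$ with a single element $\mathrm{sp}(\xi)$ of $\Ab^k_\Omega$. This is compatible with products and with change of $\Omega$. In the limit we obtain a ring homomorphism
\[\mathrm{sp}:H^*(\Hs(X,H))\longrightarrow\Ab.\]

\emph{Injectivity.} Restrict the family to $s=S+t\rho^\vee$ with $t$ in a small disc. For $t\ne0$ this point lies in $\h^\circ$, so Lemma \ref{family} applies. The set $C_w$ is the disc if $w$ is $J$-admissible and the punctured disc otherwise. Hence $\mathrm{sp}$ respects the filtrations defined by the $\Omega_r$. On the graded piece for $w$ it is an isomorphism onto $\Z\sigma_w$ if $w$ is $J$-admissible, and its source is zero otherwise. In particular $\mathrm{sp}$ is injective.

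\emph{The image is invariant.} Fix $j\in J$. It suffices to consider lower sets with $s_j\Omega=\Omega$, since these are cofinal. Then $Z_\Omega$ is stable under the minimal parabolic subgroup of type $j$. Since $[F_j,E_i]=0$ for $i\ne j$,
\[\exp(a\ad F_j)(s+e)=s+e-a\alpha_j^\vee+(a\alpha_j(s)-a^2)F_j.\]
So $g_s=\exp(\alpha_j(s)F_j)$ conjugates $s+e$ to $s_j(s)+e$. The map $(s,p)\mapsto(s_j(s),g_sp)$ is an automorphism of the family. It is the identity on the fiber over $S$, because $\alpha_j(S)=0$. It therefore preserves the germ of $\tilde\xi$.

Choose $s$ near $S$ on which no root vanishes. Then $u_s$ and $u_{s_j(s)}$ lift to elements of $U$ that satisfy their defining equations exactly. The element $\theta=u_{s_j(s)}^{-1}g_su_s$ of the minimal parabolic subgroup conjugates $s$ to $s_j(s)$. The centralizer of $s$ in that subgroup is $T$, so $\theta\in\dot s_jT$. Thus $\theta$ permutes the fixed points by $w\mapsto s_jw$ and acts on $T$ by $s_j$. It follows that under \eqref{ident} the map $g_s$ induces the dot action of $s_j$. Hence $s_j\cdot\mathrm{sp}(\xi)=\mathrm{sp}(\xi)$.

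\emph{Every invariant is in the image.} Let $f=\sum m_z\sigma_z\in\A^k$, with $m_z\in\Z$, represent a nonzero $W_J$-invariant element of $\Ab^k$. Let $w$ be the first element with $m_w\ne0$. Then $f$ vanishes on all elements shorter than $w$, and $f(w)=m_w\sigma_w(w)$.

We claim that $w$ is $J$-admissible. Otherwise $\alpha_j\in\Psi_w$ for some $j\in J$. Put $v=s_jw$. Then $v<w$ and $\Phi_w=\{\alpha_j\}\cup s_j\Phi_v$, so $D_w=s_jD_v$. The function $s_j\cdot f$ vanishes on all elements shorter than $v$, and its value at $v$ is $m_w\sigma_v(v)$. For $\Omega=\{z:z\le v\}$, it follows that $s_j\cdot f$ has the nonzero image $m_w\sigma_v$ in $\Ab_\Omega$, while $f$ has image zero. This contradicts invariance and proves the claim.

By our description of the graded pieces, there is a class that vanishes on the union of the cells before $w$ and whose specialization has leading term $m_w\sigma_w$. Subtract this specialization from the class of $f$. The difference is again invariant, so we may repeat. The sum of the classes chosen converges in the inverse limit of Lemma \ref{homology}, and it specializes to the class of $f$.
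\end{proof}

\end{document}
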